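\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Dav}{\mathsf D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{On the almost linear growth of $\Dav(G)-\Dav^*(G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Dav(G)$ be the Davenport constant of a finite abelian group $G$, and let $\Dav^*(G)$ be its classical lower bound. Fix $n\ge3$ and $k\ge1$ such that $kn$ is not a prime power, and let $G=C_n^r\oplus C_{kn}$. We prove that $\Dav(G)-\Dav^*(G)\ge r/(\log r)^{7+o(1)}$ as $r\to\infty$. This is optimal up to the power of $\log r$. When $n$ is a prime power, the previous lower bound had order $\log r$, which is the true order for $n=2$ and $k=3$. We also obtain a bound $r^{1/2-o(1)}$ whose error term does not depend on $k$, and an almost linear bound for all non-$p$-groups of fixed exponent in terms of the number of invariant factors larger than $2$. The zero-sum free sequences are built from small nondeterministic circuits of congruences modulo $n$.
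\end{abstract}

\maketitle

\section{Introduction and main results}

Write a finite abelian group as $G=C_{n_1}\oplus\dots\oplus C_{n_r}$ with $1<n_1\mid\dots\mid n_r$. A sequence over $G$ is \emph{zero-sum free} if none of its nonempty subsequences has sum $0$. The \emph{Davenport constant} $\Dav(G)$ is one more than the largest length of such a sequence. Taking $n_i-1$ copies of a generator of each $C_{n_i}$ shows that $\Dav(G)$ is at least $\Dav^*(G)=1+\sum_{i=1}^r(n_i-1)$. We study the difference
\[
\delta(G)=\Dav(G)-\Dav^*(G).
\]
It vanishes for $p$-groups and in rank at most two (see \cite{Olson} and \cite[Chapter 5]{GHK}). In the other direction, van Emde Boas and Kruyswijk \cite{EBK} proved that
\begin{equation}\label{upper}
\Dav(G)\le\exp(G)\Bigl(1+\ln\frac{|G|}{\exp(G)}\Bigr),
\end{equation}
so $\delta(G)$ is at most linear in the rank when the exponent is fixed. The following results describe how large $\delta(G)$ is known to be. Throughout, $\log$ means $\log_2$.

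\begin{enumerate}
\item For fixed odd $k>1$, $\delta(C_2^r\oplus C_{2k})\ge\log r-O(1)$. (Mazur \cite{Mazur})

\item Let $p$ be a prime divisor of $n$, let $q\ge2$ be a divisor of $k$ with $p\nmid q$, and put $m=kn/q$. For $t\in[1,q-1]$,
\begin{equation}\label{liu}
\delta(C_n^r\oplus C_{kn})>t\Bigl((p-1)\bigl(\log_p\tfrac rt-1\bigr)-m\Bigr).
\end{equation}
(Liu \cite[Theorem 4.3 and Corollary 4.4]{Liu20})

\item Fix $k$, and let $s\ge1$ be the number of its odd prime divisors. Then $\delta(C_2^r\oplus C_{2k})$ has order exactly $\log r$ if $s=1$, and order at least $(\log r/\log\log r)^s$ if $s\ge2$. (Liu \cite[Theorem 1.4]{Liu26})

\item If $n>1$ is not a prime power, then for all $r\ge1$,
\begin{equation}\label{ggwz}
\delta(C_n^r)\ge\Bigl\lfloor\frac{r-1}{18n}\Bigr\rfloor.
\end{equation}
(Gao, Geroldinger, Wang and Zeng \cite[Theorem 1.1]{GGWZ}, where the denominator is slightly smaller)

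\item For each fixed rank $r\ge5$, $\delta(G)$ is unbounded as the exponent grows. (Wang \cite{Wang})
\end{enumerate}

For the non-$p$-groups $C_n^r\oplus C_{kn}$ with $n$ and $k$ fixed, the third result concerns $n=2$, and the fourth gives linear growth when $n$ is not a prime power. For the prime powers $n\ge3$ we know of no bound better than \eqref{liu}, and the case $n=2$ suggests that $\log r$ could be the right order.

We show that it is not. For all fixed $n\ge3$ and $k$ with $kn$ not a prime power, and every $\varepsilon>0$,
\[
\delta(C_n^r\oplus C_{kn})\ge\frac{r}{(\log r)^{7+\varepsilon}}\qquad\text{for all large }r
\]
(see Theorem \ref{main}). By \eqref{upper}, the difference is therefore $r^{1-o(1)}$. For example,
\[
\Dav(C_3^r\oplus C_6)\ge2r+\frac r{(\log r)^8}\quad\text{for large }r,
\]
whereas $\Dav(C_2^r\oplus C_6)=r+2\log r+O(1)$ by \cite[Theorem 1.1]{Liu26}. We do not decide whether the power of $\log r$ can be removed when $n$ is a prime power.

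One feature of \eqref{liu} is that it is uniform in $q$. We keep this uniformity while replacing the logarithm by $(r/t)^{1/2-\varepsilon}$ (see Theorem \ref{uniform}). We also give an almost linear bound for general non-$p$-groups of fixed exponent (see Corollary \ref{general}).

As in \cite{Liu20}, we look for a long sequence over $C_n^r$, with labels in a cyclic group, such that all nonempty zero-sum subsequences have the same nonzero total label. This amounts to representing the OR function, a point of view that is used for $n=2$ in \cite{Liu26}, following \cite{BBR}. The sequences of \cite{Liu20} evaluate one layer of linear forms, and need exponentially many of them. We use many layers. When $n\ge3$, a residue can be written in several ways as a sum of $n-1$ zeros and ones, and later layers can see which way was chosen. This leads to a nondeterministic model of computation (Section \ref{prelim}), in which the OR of $d$ bits has almost linear cost (Section \ref{circuits}).

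\section{Preliminaries}\label{prelim}

For integers $a,b$, let $[a,b]$ be the set of integers between $a$ and $b$, and let $|a|_n\in[0,n-1]$ be the residue of $a$ modulo $n$. In this section and the next, $n\ge3$ is fixed. \emph{Linear forms never have a constant term.}

\begin{defi}
A \emph{circuit} with $d$ inputs and $g$ gates has variables $x_1,\dots,x_d$ (the inputs) and $y_{i,1},\dots,y_{i,n-1}$ (the variables of gate $i$) for $i\in[1,g]$. For each $i$ it specifies an integer linear form $L_i$ in the inputs and the variables of the gates $1,\dots,i-1$; we call gate $i$ a \emph{gate on $L_i$}. A \emph{run} is an assignment of the values $0$ and $1$ to all variables such that
\begin{equation}\label{run}
y_{i,1}+\dots+y_{i,n-1}\equiv L_i\pmod n\qquad\text{for all }i\in[1,g].
\end{equation}
A \emph{bit} is an integer linear form in the variables whose value in every run is the integer $0$ or $1$.
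\end{defi}

Thus exactly $|L_i|_n$ variables of gate $i$ equal $1$, and we have no control over which ones. All statements about values of bits are asserted for every run.

\begin{rem}\label{basic}
We use three simple facts.
\begin{enumerate}[(i)]
\item When gates are appended to a circuit, each run of the new circuit restricts to a run of the old one. So bits remain bits and retain their properties.
\item Bits of one circuit can be substituted for the inputs of another. This costs as many new gates as the second circuit has.
\item If all inputs vanish in a run, then all variables vanish, by induction on $i$ in \eqref{run}. Hence all bits vanish.
\end{enumerate}
\end{rem}

The next lemma is the source of the restriction $n\ge3$. The first gate in its proof is essentially the device of \cite[Lemma 3.1]{GGWZ}. Part (ii) uses $|\tau|_n+|-\tau|_n=n$ for $n\nmid\tau$, the identity behind the first step of the construction in \cite{Liu20}.

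\begin{lem}\label{two}
Let $a$ and $b$ be bits, and let $\lambda$ be either $b$ or $1-b$.
\begin{enumerate}[(i)]
\item With two gates we can obtain bits $u,v$ such that $(u,v)\ne(0,0)$ if and only if $a\lambda=1$.
\item With three gates we can obtain $2(n-1)$ bits whose sum is $na\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\lambda=b$, let $\rho$ be a variable of a gate on $-a-b$, and put $\tau=a+b-\rho$. If $\lambda=1-b$, let $\rho$ be a variable of a gate on $a-b$, and put $\tau=a-b+\rho$. All variables of a gate equal $0$ when its form has value $0$, and all equal $1$ when its form has value $-1$. Checking the four values of $(a,b)$, we find in both cases that
\[
\tau=0\ \text{ if }a\lambda=0,\qquad\tau\in\{1,2\}\ \text{ if }a\lambda=1.
\]
Add a gate on $-\tau$. Its $n-1\ge2$ variables all vanish if $\tau=0$, and at most one of them vanishes if $\tau\in\{1,2\}$. Any two of them serve as $u,v$. For (ii), add a gate on $\tau$ as well. The variables of the last two gates have sum $|\tau|_n+|-\tau|_n=na\lambda$.
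\end{proof}

\begin{lem}\label{select}
Let $z_1,\dots,z_w$ be bits. With $2\binom w2$ gates we can obtain bits $\rho_1,\dots,\rho_w$ such that $\rho_i\le z_i$ for all $i$, $\sum_i\rho_i\le1$, and $\rho_i=z_i$ for all $i$ whenever $\sum_iz_i\le1$.
\end{lem}

\begin{proof}
Start with $\rho_i=z_i$. For each pair $i<j$ in turn, apply Lemma \ref{two}(i) to the product $\rho_i\rho_j$, and replace $(\rho_i,\rho_j)$ by $(\rho_i-u,\rho_j-v)$. If $\rho_i\rho_j=0$, no value changes. Otherwise both values were $1$ and at least one drops to $0$. So the forms remain bits, their values never increase, and at the end no two of them equal $1$.
\end{proof}

\begin{lem}\label{pass}
Let $z_1,\dots,z_M$ and $b$ be bits. With $2M$ gates we can obtain bits $z'_1,\dots,z'_M$ with the following properties.
\begin{enumerate}[(i)]
\item If $b=1$, or if all $z_i$ vanish, then all $z'_i$ vanish.
\item If $b=0$, then $\sum_iz'_i\ge\sum_iz_i-1$.
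\end{enumerate}
\end{lem}

\begin{proof}
Put $b_0=b$. For $i=1,\dots,M$, apply Lemma \ref{two}(i) to $z_i(1-b_{i-1})$ to obtain $u_i,v_i$, and put
\[
b_i=b_{i-1}+v_i,\qquad z'_i=u_i+(b_{i-1}-b).
\]
If $b_{i-1}=1$, then $u_i=v_i=0$. Hence $b_0\le b_1\le\dots\le b_M$ are bits, and so are the $z'_i$. In case (i) all $u_i$ and $v_i$ vanish, and the claim follows.

Let $b=0$. If $b_{i-1}=1$, then $z'_i=1$. If $b_i=0$, then $v_i=0$, and so $z'_i=u_i=z_i$. These two cases cover all indices $i$ but at most one.
\end{proof}

A \emph{monomial of degree $c$} is a formal product $a(1-b_1)\cdots(1-b_{c-1})$, where $a,b_1,\dots,b_{c-1}$ are bits. It takes the values $0$ and $1$, but need not be a linear form.

\begin{cor}\label{copies}
\leavevmode
\begin{enumerate}[(i)]
\item Given a monomial of degree at most $c$, with at most $2c^2$ gates we can obtain $c$ bits which all vanish if and only if the monomial vanishes.
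\item Given bits $x=(x_1,\dots,x_j)$, with at most $2jM$ gates we can obtain $M$ bits such that all of them vanish if $x=0$, and at most $j-1$ of them vanish if $x\ne0$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Start with $c$ copies of $a$ and apply Lemma \ref{pass} successively with $b_1,b_2,\dots$. If the monomial vanishes, so do all the final bits. Otherwise their sum is at least $c-(c-1)=1$.

(ii) For $j=1$, take $M$ copies of $x_1$. For $j>1$, apply Lemma \ref{pass} with $b=x_j$ to the bits obtained for $(x_1,\dots,x_{j-1})$, and take the forms $z'_i+x_j$. They all equal $1$ if $x_j=1$, and they equal $z'_i$ if $x_j=0$. The claim follows by induction.
\end{proof}

\section{On small circuits modulo $n$}\label{circuits}

In this section we write the indicator $\ind_{x\ne0}$ as a linear combination of the bits of a small circuit. The first step is to shorten a list of bits, few of which equal $1$, without changing its sum. We do this by adapting the idea of nonadaptive conflict resolution, due to Koml\'os and Greenberg \cite{KG}. Put
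\[
R(\ell)=8\lceil\log\ell\rceil(\ell+1),
\]
and fix an integer $\ell_0\ge2$ such that $128\mathrm eR(\ell)/\ell^2\le1/3$ for all $\ell\ge\ell_0$.

\begin{lem}\label{compress}
Let $\ell\ge\ell_0$ and $s\ge1$ be integers, let $R=R(\ell)$, and let $z_1,\dots,z_w$ be bits, where $w\le2^\ell$. With at most $32R^2w$ gates we can obtain at most $128Rs$ bits whose sum equals $\sum_vz_v$ in every run with $\sum_vz_v\le s$.
\end{lem}

\begin{proof}
It suffices to assume $w>128Rs$ and to obtain at most $w/2$ such bits with at most $16R^2w$ gates, because this step can then be repeated. Put $J=8\lceil\log\ell\rceil$ and $N=\lfloor w/(2R)\rfloor$, so that $N\ge w/(4R)>32s$.

Given maps $h_1,\dots,h_J\colon[1,w]\to[1,N]$ and a set $U\subseteq[1,w]$, call $v\in U$ \emph{isolated in $U$} if, for some $i$, no other element of $U$ has the same image as $v$ under $h_i$. We claim that the maps can be chosen so that
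\begin{enumerate}[(a)]
\item in every set $U$ with $|U|\le s$, at least half of the elements are isolated;
\item there are at most $2Jw^2/N$ triples $(i,v,v')$ with $v<v'$ and $h_i(v)=h_i(v')$.
\end{enumerate}

Choose all the values $h_i(v)$ independently and uniformly. By Markov's inequality, (b) fails with probability at most $1/4$. For (a), fix $U$ with $|U|=u\in[1,s]$. Call $(i,v)$ a \emph{repetition} if $v\in U$ and $h_i(v)=h_i(v')$ for some $v'<v$ in $U$. If the values are revealed in order, each of the $Ju$ pairs $(i,v)$ is a repetition with conditional probability at most $u/N$. A fibre of $h_i$ containing $f\ge2$ elements of $U$ gives $f-1\ge f/2$ repetitions. So if more than $u/2$ elements are not isolated, there are at least $Ju/4$ repetitions. This has probability at most
\[
2^{Ju}(u/N)^{Ju/4}=(16u/N)^{Ju/4}.
\]
There are at most $(\mathrm ew/u)^u$ sets of size $u$, and
\[
\frac{\mathrm ew}u\Bigl(\frac{16u}N\Bigr)^{J/4}
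=\frac{16\mathrm ew}N\Bigl(\frac{16u}N\Bigr)^{J/4-1}
\le64\mathrm eR\cdot2^{1-J/4}\le\frac{128\mathrm eR}{\ell^2}\le\frac13.
\]
Hence (a) fails with probability at most $\sum_{u\ge1}3^{-u}=1/2$. This proves the claim.

Now perform $R=J(\ell+1)$ rounds, going $\ell+1$ times through the cycle $h_1,\dots,h_J$. In a round with the map $h_i$, treat each fibre of $h_i$ as follows. Apply Lemma \ref{select} to the current bits $z_v$ with $v$ in the fibre, output the bit $\sum_v\rho_v$, and replace each $z_v$ by the bit $z_v-\rho_v$. There are at most $RN\le w/2$ outputs. By (b), the number of gates is at most $4(\ell+1)Jw^2/N\le16R^2w$.

The sum of the current bits and the outputs so far never changes. Consider a run with $\sum_vz_v\le s$ initially, and let $U$ be the set of indices whose current bit is $1$. The set $U$ can only shrink, and an element that is alone in its fibre in some round leaves $U$ in that round. So an element that is isolated in $U$ at the start of a cycle has left $U$ by the end of that cycle. By (a), each cycle removes at least half of $U$. Since $|U|\le2^\ell$ at the start, $U$ is empty at the end, and the outputs have the required sum.
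\end{proof}

From now on, $\Lambda$ is either $\Z[1/n]$ or $\Z/q\Z$, where $q\ge2$ and $\gcd(q,n)=1$. A \emph{weight of height at most $E$} is an element of $\Lambda$ of the form $\pm n^{-i}$ with $i\in[0,E]$.

\begin{defi}
Let $\kappa(d)=\kappa_\Lambda(d)$ be the least positive integer $K$ for which there are a circuit with inputs $x=(x_1,\dots,x_d)$ and at most $K$ gates, a list of at most $K$ bits $b_i$, and weights $\omega_i$ of height at most $K$, such that
\[
\ind_{x\ne0}=\sum_i\omega_ib_i\quad\text{in }\Lambda\text{, in every run.}
\]
\end{defi}

Substituting $0$ for an input shows that $\kappa$ is nondecreasing.

\begin{lem}\label{expand}
\leavevmode
\begin{enumerate}[(i)]
\item We have $\kappa(d)\le(2n)^d$.
\item Let $K\ge\kappa(c)$, and let $u$ be a monomial of degree at most $c$. With at most $2c^2+K$ gates we can write $u=\sum_i\omega_ib_i$, with at most $K$ bits $b_i$ and weights of height at most $K$, in such a way that all $b_i$ vanish whenever $u$ does.
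\end{enumerate}
\end{lem}

\begin{proof}
(i) Clearly $\kappa(1)=1$. If $\sum_i\omega_ib_i$ represents $\ind_{(x_1,\dots,x_{d-1})\ne0}$ and $K=\kappa(d-1)$, then
\[
\ind_{x\ne0}=x_d+\sum_i\omega_ib_i(1-x_d).
\]
Apply Lemma \ref{two}(ii) to each product. We get at most $4K$ gates, at most $1+2(n-1)K$ bits, and heights at most $K+1$. So $\kappa(d)\le2n\kappa(d-1)$.

(ii) Substitute the $c$ bits of Corollary \ref{copies}(i) into a circuit realizing $\kappa(c)$. The last assertion is Remark \ref{basic}(iii).
\end{proof}

We call the operation in (ii) \emph{expanding} $u$. We also need cheap tests for $x\ne0$, most of which give the right answer.

\begin{defi}
We say that \emph{$(\theta,\phi)$-flags exist for $(H,\mu)$} if the following holds for all $j\in[1,2^H]$ and $M\le\mu j$. Given bits $x=(x_1,\dots,x_j)$, with at most $\phi M$ gates we can obtain $M$ tuples of $\theta$ bits each, such that all the tuples are zero if $x=0$, and at most $j$ of them are zero if $x\ne0$.
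\end{defi}

\begin{lem}\label{flags}
For $(H,\mu)$ there exist
\begin{enumerate}[(i)]
\item $(1,2^{H+1})$-flags;
\item $((n-1)\phi,\phi)$-flags, for every integer $\phi$ with $2^\phi\ge6\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is Corollary \ref{copies}(ii). Part (ii) is the Gilbert--Varshamov argument. For each tuple, choose $\phi$ linear forms in $x$ with independent uniform coefficients in $\{0,1\}$, and let the tuple consist of the variables of $\phi$ gates on these forms. The tuple is zero exactly when all its forms vanish modulo $n$. For a fixed nonzero $x\in\{0,1\}^j$, this has probability at most $2^{-\phi}$. The probability that some nonzero $x$ makes $j$ tuples zero is therefore at most
\[
2^j\binom Mj2^{-\phi j}\le(2\mathrm e\mu2^{-\phi})^j<1.\qedhere
\]
\end{proof}

The next proposition is the heart of the paper. It bounds $\kappa(2^H)$ in terms of $\kappa(c)$, where $c$ is not much larger than $H$. The idea is to multiply a long sum by $\ind_{x=0}$ approximately, using flags. When $x\ne0$, only a few terms survive by mistake. They can be gathered into a short sum, and only this short sum has to be multiplied exactly.

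\begin{prop}\label{recursion}
Let $H,\theta,\phi,K,Q$ be positive integers and let $\ell\ge\ell_0$. Put
\[
R=R(\ell),\qquad c=1+(H+2)\theta,\qquad\mu=384HRQK.
\]
Suppose that
\begin{enumerate}[(i)]
\item $K\ge\kappa(c)$, and $\Lambda$ has at most $Q$ weights of height at most $2^HK$;
\item $2^H\mu K\le2^\ell$;
\item $(\theta,\phi)$-flags exist for $(H,\mu)$.
\end{enumerate}
Then
\begin{equation}\label{recbound}
\kappa(2^H)\le(H+1)\,2^H\mu\,(\phi+2c^2+33R^2K).
\end{equation}
\end{prop}

\begin{proof}
A \emph{term} is a weight times a monomial, and a \emph{sum} is a finite list of terms. In each run a sum has a value in $\Lambda$. Put $\alpha=128RQK$, so that $\mu=3H\alpha$, and put
\[
\nu(h)=(2\alpha h+1)2^h.
\]
Note that $\nu(h)\le\mu2^h$ for $h\in[0,H]$.

We define a procedure of level $h\in[0,H]$ by induction on $h$. It receives a list $x$ of $2^h$ bits and a sum $\Phi$ satisfying the following condition.
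\begin{itemize}
\item[$(*)_h$] $\Phi$ has at most $\mu2^h$ terms, of degree at most $1+(h+1)\theta$ and height at most $E$, where $E\ge0$ and $E+2^hK\le2^HK$.
\end{itemize}
It appends some gates and returns a sum $T_x(\Phi)$ with three properties.
\begin{enumerate}[(a)]
\item The value of $T_x(\Phi)$ is $1$ if $x\ne0$, and is the value of $\Phi$ if $x=0$.
\item $T_x(\Phi)$ consists of the terms of $\Phi$, each with at most $\theta$ additional factors, and at most $\nu(h)$ further terms of degree at most $1+(h+1)\theta$.
\item All heights in $T_x(\Phi)$ are at most $E+(2^h-1)K$.
\end{enumerate}

\smallskip\noindent{\bf Case 1.} $h=0$.

Multiply each term of $\Phi$ by $1-x_1$ and add the term $x_1$. No gate is needed, and (a)--(c) are clear.

\smallskip\noindent{\bf Case 2.} $h\ge1$.

Write $\Phi=\sum_{i=1}^M\omega_iu_i$. Construct flags $(z_{i,1},\dots,z_{i,\theta})$, $i\in[1,M]$, for $x$, and put
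\[
\Phi'=\sum_{i=1}^M\omega_i\,u_i\prod_{l=1}^\theta(1-z_{i,l}).
\]
If $x=0$, then $\Phi'$ and $\Phi$ have the same value. If $x\ne0$, then at most $2^h$ monomials of $\Phi'$ are nonzero.

The monomials of $\Phi'$ have degree at most $1+(h+2)\theta\le c$. Expanding them gives a sum, with the same value as $\Phi'$, of at most $MK\le2^\ell$ weighted bits. Their heights are at most $E+K\le2^HK$. If $x\ne0$, at most $2^hK$ of these bits equal $1$, because the expansion of a vanishing monomial has only vanishing bits. Sort the bits into at most $Q$ classes according to their weights. Apply Lemma \ref{compress} with $s=2^hK$ to each class, and give the resulting bits the weight of that class. We obtain a sum $A$ of at most $\alpha2^h$ terms, of degree $1$ and height at most $E+K$, such that
\begin{equation}\label{agree}
A\text{ and }\Phi'\text{ have the same value whenever }x\ne0.
\end{equation}
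Split $x$ into halves $x'$ and $x''$, and define
\[
T_x(\Phi)=\Phi'-A+T_{x''}\bigl(T_{x'}(A)\bigr),
\]
where the lists are concatenated without any cancellation.

We check that the two calls of level $h-1$ are allowed. The sum $A$ satisfies $(*)_{h-1}$ with $E+K$ in place of $E$, since $\alpha2^h\le\mu2^{h-1}$ and $1+2^{h-1}\le2^h$. By (b) and (c), the sum $T_{x'}(A)$ has at most
\[
\alpha2^h+\nu(h-1)=(2\alpha h+1)2^{h-1}\le\mu2^{h-1}
\]
terms, of degree at most $1+h\theta$ and height at most $E+2^{h-1}K$. So it also satisfies $(*)_{h-1}$, with $E+2^{h-1}K$ in place of $E$.

It follows that $T_{x''}(T_{x'}(A))$ has at most $\alpha2^h+2\nu(h-1)$ terms, of degree at most $1+(h+1)\theta$ and height at most $E+(2^h-1)K$. Since $2\alpha2^h+2\nu(h-1)=\nu(h)$, properties (b) and (c) hold.

For (a), suppose first that $x=0$. Then $T_{x''}(T_{x'}(A))$ has the value of $A$, so $T_x(\Phi)$ has the value of $\Phi'$, which is that of $\Phi$. Suppose next that $x\ne0$. Then $T_{x''}(T_{x'}(A))$ has the value $1$, and $\Phi'-A$ has the value $0$ by \eqref{agree}. This completes the definition of the procedure.

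\smallskip
Apply the procedure of level $H$ to the $2^H$ inputs and the empty sum, with $E=0$. The result has the value $\ind_{x\ne0}$. It has at most $\mu2^H$ terms, of degree at most $c$ and height at most $(2^H-1)K$. Expanding these terms gives at most $\mu2^HK$ bits with weights of height at most $2^HK$, and uses at most $\mu2^H(2c^2+K)$ gates.

For each $h\in[1,H]$ there are $2^{H-h}$ calls of level $h$. Apart from its two recursive calls, each of them uses at most
\[
\mu2^h(\phi+2c^2+K+32R^2K)
\]
gates, for the flags, the expansions and Lemma \ref{compress}. So the right side of \eqref{recbound} bounds the number of gates, the number of bits and the heights.
\end{proof}

\begin{thm}\label{or}
Fix $n\ge3$. As $d\to\infty$,
\begin{enumerate}[(i)]
\item $\kappa_{\Z[1/n]}(d)\le d^2(\log d)^{O(1)}$, where the implied constant depends only on $n$;
\item $\kappa_{\Z/q\Z}(d)\le d(\log d)^{7+o(1)}$ for every fixed $q\ge2$ coprime to $n$.
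\end{enumerate}
\end{thm}

\begin{proof}
Since $\kappa$ is nondecreasing, we may assume that $d=2^H$ with $H$ large. We apply Proposition \ref{recursion} several times, always with $K=\kappa(c)$. In either ring there are at most $2(2^HK+1)$ weights of height at most $2^HK$.

\smallskip\noindent{\bf Step 1.} \emph{A polynomial bound, for either ring.}

Use the flags of Lemma \ref{flags}(i), so that $\theta=1$, $\phi=2^{H+1}$ and $c=H+3$. Take $Q=2(2^HK+1)$ and $\ell=H^2$. By Lemma \ref{expand}(i), $K=2^{O(H)}$, and hence $\mu=2^{O(H)}$. Thus $2^H\mu K\le2^\ell$ for large $H$, and \eqref{recbound} gives
\begin{equation}\label{poly}
\kappa(d)\le d^{O(1)}.
\end{equation}

\smallskip\noindent{\bf Step 2.} \emph{Proof of} (i).

Take $\phi=2H$, $\theta=(n-1)\phi$, $Q=2(2^HK+1)$ and $\ell=3H$. Then $c=O(H^2)$, so $K=H^{O(1)}$ by \eqref{poly}, and $\mu=2^HH^{O(1)}$. For large $H$ we have $2^H\mu K\le2^\ell$ and $6\mu\le2^\phi$, so the flags exist by Lemma \ref{flags}(ii). Now \eqref{recbound} gives $\kappa(2^H)\le2^{2H}H^{O(1)}$.

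\smallskip\noindent{\bf Step 3.} \emph{Proof of} (ii).

Take $\phi=\lceil(\log H)^2\rceil$, $\theta=(n-1)\phi$, $Q=q$ and $\ell=2H$. Then $c$ and $R$ are both $H^{1+o(1)}$. By \eqref{poly}, $K=H^{O(1)}$, and so $\mu=H^{2+o(1)}K=H^{O(1)}$. Again $2^H\mu K\le2^\ell$ and $6\mu\le2^\phi$ for large $H$. Now \eqref{recbound} gives
\begin{equation}\label{boot}
\kappa(2^H)\le2^HH^{5+o(1)}\kappa(c)^2,\qquad c=H^{1+o(1)}.
\end{equation}
Inserting \eqref{poly} into \eqref{boot} shows that $\kappa(d)\le d(\log d)^{O(1)}$ for all large $d$. In particular, $\kappa(c)\le H^{1+o(1)}$. Inserting this into \eqref{boot} proves (ii).
\end{proof}

\section{On the growth of $\Dav(G)-\Dav^*(G)$}

A gate has $n-1$ variables and imposes one congruence modulo $n$, which matches the contribution of a summand $C_n$ to $\Dav^*(G)$. Each input therefore gives one extra term. The next lemma makes this precise; its last step follows \cite[Lemma 4.1]{Liu20}.

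\begin{lem}\label{transfer}
Let $n\ge3$, let $q\ge2$ be a divisor of $k$ with $\gcd(q,n)=1$, and put $m=kn/q$. If $d\ge1$, $t\in[1,q-1]$ and $r\ge t\,\kappa_{\Z/q\Z}(d)$, then
\[
\delta(C_n^r\oplus C_{kn})\ge t(d-m).
\]
\end{lem}

\begin{proof}
Let $e_1,\dots,e_r$ be a basis of $C_n^r$ and let $e_0$ generate $C_{kn}$, so that $me_0$ has order $q$. Put $K=\kappa_{\Z/q\Z}(d)$, and take a circuit realizing this value. After adding gates on the zero form, we may assume that it has exactly $K$ gates. The form $f=\sum_i\omega_ib_i$ is linear in the variables, has coefficients in $\Z/q\Z$, and equals $\ind_{x\ne0}$ in every run.

For each variable $v$, let $f_v$ be its coefficient in $f$, and let $a_{i,v}$ be its coefficient in $y_{i,1}+\dots+y_{i,n-1}-L_i$. Let $S_1$ be the sequence of length $d+(n-1)K$ with the terms
\[
g_v=\sum_{i=1}^Ka_{i,v}e_i+f_v\,me_0.
\]
A selection of terms of $S_1$ is an assignment of zeros and ones to the variables. Its sum lies in $\langle e_0\rangle$ exactly when the assignment is a run. A nonzero run has $x\ne0$ by Remark \ref{basic}(iii). Hence every nonempty subsequence of $S_1$ with sum in $\langle e_0\rangle$ has sum $me_0$.

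For $j\in[2,t]$, define $S_j$ in the same way, using $e_{(j-1)K+1},\dots,e_{jK}$ in place of $e_1,\dots,e_K$. Put
\[
S=S_1\cdots S_t\cdot e_0^{\,kn-tm-1}\prod_{i=tK+1}^re_i^{\,n-1}.
\]
Suppose that a nonempty subsequence of $S$ has its sum in $\langle e_0\rangle$. It uses no term of the last product, and its part in each $S_j$ is empty or has sum $me_0$. Its sum is therefore $(t'm+z)e_0$ with $t'\in[0,t]$ and $z\in[0,kn-tm-1]$ not both zero. Since $0<t'm+z<kn$, this is not $0$. So $S$ is zero-sum free, and
\[
\Dav(C_n^r\oplus C_{kn})\ge|S|+1=(n-1)r+kn+t(d-m).
\]
As $\Dav^*(C_n^r\oplus C_{kn})=(n-1)r+kn$, the lemma follows.
\end{proof}

If the invariant factors of $G_1$ form a sublist of those of $G$, then
\begin{equation}\label{summand}
\delta(G)\ge\delta(G_1).
\end{equation}
Indeed, a zero-sum free sequence over $G_1$ remains zero-sum free when we append $n_i-1$ copies of a generator of each remaining summand $C_{n_i}$.

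\begin{thm}\label{main}
Let $n\ge3$ and $k\ge1$ be such that $kn$ is not a prime power, and let $\varepsilon>0$. For all sufficiently large $r$, the group $G=C_n^r\oplus C_{kn}$ satisfies
\[
\frac r{(\log r)^{7+\varepsilon}}\le\Dav(G)-\Dav^*(G)\le(kn\ln n)\,r.
\]
\end{thm}

\begin{proof}
The upper bound follows from \eqref{upper}, since $\Dav^*(G)\ge kn$. If $n$ is not a prime power, the lower bound follows from \eqref{ggwz} and \eqref{summand}.

Let $n$ be a prime power. Then $k$ has a prime divisor $q$ that does not divide $n$. Put $m=kn/q$ and $d=\lceil r/(\log r)^{7+\varepsilon}\rceil+m$. By Theorem \ref{or}(ii), $\kappa_{\Z/q\Z}(d)\le r$ for large $r$. Apply Lemma \ref{transfer} with $t=1$.
\end{proof}

\begin{rem}
The hypotheses cannot be dropped. If $kn$ is a prime power, then $\delta(G)=0$. If $n=2$ and $k$ has exactly one odd prime divisor, then $\delta(G)=O(\log r)$ by \cite[Theorem 1.4]{Liu26}. Combining that theorem with Theorem \ref{main}, we see that the latter groups are the only non-$p$-groups $C_n^r\oplus C_{kn}$ for which the logarithmic order in \eqref{liu} is correct.
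\end{rem}

The rank from which Theorem \ref{main} applies depends on $k$. The next bound is weaker for fixed $k$, but it has the same uniformity as \eqref{liu}. When $n$ is a power of $p$, its assumptions on $q$ and $t$ are exactly those of \eqref{liu}.

\begin{thm}\label{uniform}
For $n\ge3$ and $0<\varepsilon<1/2$ there is $r_0=r_0(n,\varepsilon)$ with the following property. Let $q\ge2$ be a divisor of $k$ with $\gcd(q,n)=1$, and put $m=kn/q$. If $t\in[1,q-1]$ and $r\ge tr_0$, then $G=C_n^r\oplus C_{kn}$ satisfies
\[
\Dav(G)\ge\Dav^*(G)+t\Bigl(\bigl(\tfrac rt\bigr)^{1/2-\varepsilon}-m\Bigr).
\]
\end{thm}

\begin{proof}
Reduction modulo $q$ shows that $\kappa_{\Z/q\Z}(d)\le\kappa_{\Z[1/n]}(d)$. Put $d=\lceil(r/t)^{1/2-\varepsilon}\rceil$. By Theorem \ref{or}(i), $\kappa_{\Z[1/n]}(d)\le r/t$ once $r/t$ is large in terms of $n$ and $\varepsilon$. Apply Lemma \ref{transfer}.
\end{proof}

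For general groups of fixed exponent, \cite[Theorem 4.6]{Liu20} gives a lower bound that is at most logarithmic in the rank. We obtain an almost linear bound in the number of invariant factors different from $2$.

\begin{cor}\label{general}
Let $m>1$ not be a prime power, and let $\varepsilon>0$. There is $s_0=s_0(m,\varepsilon)$ such that every finite abelian group $G$ of exponent $m$ with $s\ge s_0$ invariant factors larger than $2$ satisfies
\[
\Dav(G)\ge\Dav^*(G)+\frac s{(\log s)^{7+\varepsilon}}.
\]
\end{cor}

\begin{proof}
The distinct invariant factors of $G$ form a chain of divisors of $m$, so there are at most $\log m$ of them. Set aside one summand $C_m$. Among the other invariant factors, some $n\ge3$ occurs $r$ times, where $(s-1)/\log m\le r\le s$. By \eqref{summand}, $\delta(G)\ge\delta(C_n^r\oplus C_m)$. There are only finitely many possible $n$, so Theorem \ref{main}, applied with $\varepsilon/2$, gives for large $s$
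\[
\delta(G)\ge\frac{s-1}{(\log m)(\log s)^{7+\varepsilon/2}}\ge\frac s{(\log s)^{7+\varepsilon}}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

Theorem \ref{main} determines the power of $r$ in the growth of $\delta(C_n^r\oplus C_{kn})$ for every $n\ge3$. It does not determine the exact order when $n$ is a prime power. We have no reason to think that the exponent $7$ is optimal. However, the procedure in Proposition \ref{recursion} has $\log d$ levels and spends at least of the order of $d$ gates on each of them, so a linear bound would need a different construction.

\medskip
\noindent{\bf Open problem.} {\sl Let $n\ge3$ be a power of a prime $p$, and suppose that $k$ is not a power of $p$. Is there $c>0$ such that $\delta(C_n^r\oplus C_{kn})\ge cr$ for all large $r$? In particular, is $\lim_{r\to\infty}\Dav(C_3^r\oplus C_6)/r$ equal to $2$, or does $\Dav(C_3^r\oplus C_6)-2r$ grow linearly?}

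\end{document}
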